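\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title{Associative deformations by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sharapov and Skvortsov that a central $2$-cocycle of a multiplicative coresolution of an associative algebra $A$ defines an integrable deformation of $A$. The $\ast$-product is obtained by conjugating the multiplication of the coresolution with one explicit operator. The argument is a compressed form of Fedosov's method. It is valid in any characteristic and yields simple recurrent formulas for all orders of the deformation.
\end{abstract}

\maketitle

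\section{Introduction}

A basic problem of algebraic deformation theory \cite{Gerst} is to decide whether a Hochschild $2$-cocycle $\mu_1$ of an associative algebra $A$ is \emph{integrable}, that is, whether there is an associative $k[[t]]$-bilinear product on $A[[t]]$ of the form
\begin{equation}\label{star}
a\ast b=ab+t\mu_1(a,b)+t^2\mu_2(a,b)+\cdots\,,\qquad a,b\in A\,.
\end{equation}
In general, a new obstruction may appear at every order in $t$. Sharapov and Skvortsov \cite[Theorem 3.1]{SS1} found a condition that removes all the obstructions at once. It suffices that $\mu_1$ come from a central $2$-cocycle $\lambda$ of a differential graded algebra $(\cA,d)$ resolving $A$. Their theorem covers the Moyal product as well as the formal symplectic reflection algebras of \cite{EG}.

The original proof takes place in the Hochschild bicomplex of $\cA$ equipped with the Gerstenhaber bracket. It introduces three auxiliary cochains and two systems of differential equations in $t$, one to construct the product and the other to establish its associativity. A second derivation, given in \cite[Sec.~5]{SS2} and \cite[App.~A]{SSS}, passes to the tensor coalgebra of $\cA$ and applies the tensor trick and the homological perturbation lemma.

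In this paper, we prove the theorem by a computation of a few lines inside $\cA[[t]]$. The idea is as follows. Any invertible operator $U$ on $\cA[[t]]$ gives an associative product $U(U^{-1}x\cdot U^{-1}y)$, so that the only issue is to make $A[[t]]$ closed under this product. We take $U=1+h\,\ad_\omega$, where $h$ is a contracting homotopy and $\omega=h(t\lambda-\omega^2)$. A single expression for $U$, Eq.~(\ref{key}) below, shows both that the derivation $D=d+\ad_\omega$ squares to zero and that $U$ conjugates $D$ into $d$. Hence $d$ differentiates the new product, and its kernel is a subalgebra.

The ingredients are not new. The use of a connection with central curvature, the iteration that produces it, and the algebra of flat sections are due to Fedosov \cite{Fed}. Similar equations underlie Vasiliev's higher spin theory \cite{Vas}, see also \cite{SS0}. The operator $U^{-1}$ is the geometric series of the perturbation lemma \cite{Brown}. The closest earlier argument known to us is the version of Fedosov's method given by Cattaneo, Felder and Tomassini for bundles of algebras \cite[Lemmas 4.5 and 4.6]{CFT}. It consists of two separate obstruction-theoretic inductions, the first for a flat connection and the second, in a complex of endomorphisms, for an intertwining operator. Our contribution is to apply this circle of ideas to the theorem of \cite{SS1} and to let the one operator $U$ replace both inductions. No result of the papers cited is used in the proof.

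Sec.~\ref{Prel} fixes the notation. In Sec.~\ref{Def}, we prove the theorem and then check that the resulting product agrees with that of \cite{SS1} to all orders. Sec.~\ref{Ex} illustrates the construction with the Moyal product.

\section{Preliminaries}\label{Prel}

Let $k$ be a field of any characteristic and let $\cA=\bigoplus_{n\geq0}\cA^n$ be a unital associative DG-algebra over $k$ with differential $d$ of degree $1$. We write
$$
\ad_x\,y=[x,y]=xy-(-1)^{|x||y|}yx
$$
for the graded commutator and $Z(\cA)$ for the center. For $\omega$ of degree $1$, the operator $D=d+\ad_\omega$ is a graded derivation, and the Leibniz rule gives
\begin{equation}\label{D2}
D^2=\ad_{d\omega+\omega^2}\,,\qquad D(d\omega+\omega^2)=0\,.
\end{equation}
Indeed, $d[\omega,x]+[\omega,dx]=[d\omega,x]$ and $[\omega,[\omega,x]]=[\omega^2,x]$, while $d(\omega^2)=-[\omega,d\omega]$ and $[\omega,\omega^2]=0$.

We assume that $\cA$ is a \emph{coresolution} of the algebra $A=\cA^0\cap\ker d$, meaning that $H^n(\cA)=0$ for $n>0$. Then there is a $k$-linear operator $h$ of degree $-1$ such that
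\begin{equation}\label{hom}
1=\sigma+dh+hd\,,
\end{equation}
where $\sigma$ projects $\cA^0$ onto $A$ and vanishes in positive degrees. For instance, choose a graded complement $C$ to $\ker d$, and let $h$ be zero on $C\oplus A$ and inverse to $d:C\to\mathrm{im}\,d$ on $\mathrm{im}\,d$. We fix any $h$ obeying (\ref{hom}). Note that $d\sigma=0$, and hence $dhd=d$. All operators are extended coefficientwise to $\cA[[t]]=\bigoplus_n\cA^n[[t]]$.

It remains to recall which infinitesimal deformation the theorem refers to. Let $\cA^A\subset\cA$ be the subcomplex of elements commuting with $A$. Following \cite{SS1}, one assigns to a $2$-cocycle $\lambda\in\cA^A$ the cochain $\mu_1=\delta h\delta h\lambda$, with $\delta$ the Hochschild differential. Explicitly,
\begin{equation}\label{mu1}
\mu_1(a,b)=a\phi(b)-\phi(ab)+\phi(a)b\,,\qquad \phi(a)=h[a,h\lambda]\,,\qquad a,b\in A\,.
\end{equation}
This assignment induces a map $H^2(\cA^A)\to HH^2(A,A)$. Indeed, $[a,h\lambda]$ is $d$-closed, so that $d\phi(a)=[a,h\lambda]$ is a derivation in $a$. Therefore, the cocycle $\mu_1=\delta\phi$ takes values in $A$. If $\lambda=d\beta$ with $\beta\in\cA^A$, then $h\lambda=\beta-dh\beta$ and $\phi(a)=\sigma[a,h\beta]-[a,h\beta]$. In this case $\mu_1$ is the coboundary of the $A$-valued cochain $a\mapsto\sigma[a,h\beta]$. Finally, the integrability of $\mu_1$ depends only on its class, since conjugating (\ref{star}) by $1+t\psi$, with $\psi:A\to A$, changes $\mu_1$ by $\delta\psi$.

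\section{Formal deformation}\label{Def}

Given $\lambda\in\cA^2$, define $\omega\in t\cA^1[[t]]$ and an operator $U$ on $\cA[[t]]$ by
\begin{equation}\label{omega}
\omega=h(t\lambda-\omega^2)\,,\qquad U=1+h\,\ad_\omega\,.
\end{equation}
The first equation expresses each Taylor coefficient of $\omega$ through the preceding ones, so it has a unique solution. The operator $U$ preserves the degree and is invertible because $U\equiv1$ modulo $t$.

\begin{theorem}\label{Th}
If a class $[\lambda]\in H^2(\cA^A)$ has a representative $\lambda\in Z(\cA)$, then the infinitesimal deformation (\ref{mu1}) is integrable. Namely,
\begin{equation}\label{prod}
a\ast b=U(U^{-1}a\cdot U^{-1}b)
\end{equation}
is an associative product on $A[[t]]$, and $a\ast b=ab+t\mu_1(a,b)+O(t^2)$.
\end{theorem}

\begin{proof}
Formula (\ref{prod}) defines an associative product on the whole of $\cA[[t]]$. We must show that $A[[t]]$ is closed under it. Put $D=d+\ad_\omega$. By (\ref{hom}),
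\begin{equation}\label{key}
U=\sigma+dh+hD\,.
\end{equation}

Apply (\ref{key}) to $R=d\omega+\omega^2-t\lambda$. We have $\sigma R=0$ since $|R|=2$, and $DR=0$ by (\ref{D2}) since $\lambda$ is closed and central. By (\ref{omega}), $dhR=dhd\omega-d\omega=0$. Thus $UR=0$, whence $R=0$ and $D^2=t\,\ad_\lambda=0$.

Now multiply (\ref{key}) by $D$ on the right and by $d$ on the left. As $\sigma D=0$ and $d\sigma=0$, we get
$$
UD=dhD=dU\,.
$$
Since $D$ is a derivation of the original product, $d=UDU^{-1}$ is a derivation of $\ast$. Hence its kernel in degree zero, which is $A[[t]]$, is closed under $\ast$.

Finally, $\omega=t\,h\lambda+O(t^2)$, so that $U^{\pm1}x=x\mp t\,h[x,h\lambda]+O(t^2)$ for $x\in\cA^0$. Substituting this into (\ref{prod}) gives $a\ast b=ab+t\mu_1(a,b)+O(t^2)$.
\end{proof}

The proof also provides recurrent formulas. For $a,b\in A$, the product of $U^{-1}a$ and $U^{-1}b$ is a $D$-closed element of degree zero, and on such elements $U=\sigma$ by (\ref{key}). Therefore,
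\begin{equation}\label{sym}
a\ast b=\sigma(U^{-1}a\cdot U^{-1}b)\,.
\end{equation}
Writing $\omega=\sum t^n\omega_n$, $U^{-1}a=\sum t^na_n$ and $U^{-1}b=\sum t^nb_n$, we obtain
$$
\begin{gathered}
\omega_1=h\lambda\,,\qquad \omega_{n+1}=-h\sum_{j=1}^{n}\omega_j\omega_{n+1-j}\,,\\
a_0=a\,,\qquad a_n=-h\sum_{j=1}^{n}[\omega_j,a_{n-j}]\,,\qquad
\mu_n(a,b)=\sigma\sum_{j=0}^{n}a_jb_{n-j}\,,
\end{gathered}
$$
for all $n\geq1$. The unit is not deformed, because $U1=1$.

\begin{remark}
The construction of \cite{SS1} gives somewhat more than its theorem states, namely, a deformed product on all of $\cA[[t]]$ that is still differentiated by $d$. The above proof gives this as well. That product is isomorphic to the undeformed one by means of $U$. Its restriction to $A[[t]]$ may nevertheless be a nontrivial deformation, since $U$ need not preserve $A[[t]]$.
\end{remark}

\begin{remark}
We never divided by an integer, so $k$ may be any commutative ring, provided that a homotopy (\ref{hom}) is given. Over a field, it is enough to assume $H^1(\cA)=H^2(\cA)=0$. In that case (\ref{hom}) holds with $\sigma$ a projection onto representatives of the cohomology, and $\sigma$ vanishes in degrees $1$ and $2$. The proof of $R=0$ is unchanged, and $UD=dU$ still holds on $\cA^0[[t]]$. So $U$ maps the subalgebra $\cA^0[[t]]\cap\ker D$ onto $A[[t]]$, as required.
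\end{remark}

\begin{remark}
Although this is not needed for Theorem \ref{Th}, let us check that (\ref{prod}) is exactly the product of \cite{SS1}. Let $\mathrm{char}\,k=0$ and $h^2=0$; the last condition holds for the homotopy constructed in Sec.~\ref{Prel}. Put $N=t\frac{d}{dt}$. With the Gerstenhaber brackets written out, the recurrent relations of \cite[Sec.~3]{SS1} for the product and the auxiliary cochains $\Lambda$, $\Psi$, $\Phi$ read
$$
\begin{gathered}
\Psi=t\,h\Lambda\,,\qquad \Phi(x)=h[\Psi,x]_\ast\,,\qquad N\Lambda=\Phi(\Lambda)\,,\\
N(x\ast y)=\Phi(x\ast y)-\Phi(x)\ast y-x\ast\Phi(y)\,,\qquad x,y\in\cA\,,
\end{gathered}
$$
where $[\,\cdot\,,\cdot\,]_\ast$ is the graded $\ast$-commutator. They have a unique solution with $\Lambda=\lambda$ and $x\ast y=xy$ at $t=0$.

Take $\Lambda=\lambda$ and the product (\ref{prod}), and define $\Psi$ and $\Phi$ by the first two relations. Applying $N$ to the equation for $\omega$ gives $U(N\omega)=t\,h\lambda=\Psi$. Since $hU=h$, we find
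$$
\Phi=hU\,\ad_{N\omega}\,U^{-1}=h\,\ad_{N\omega}\,U^{-1}=(NU)U^{-1}\,.
$$
The third relation now holds because $U\lambda=\lambda$ and $\lambda$ is central. The fourth follows by applying $N$ to (\ref{prod}). Thus (\ref{omega}) and (\ref{prod}) solve the equations of \cite{SS1}, and the auxiliary cochain $\Lambda$ turns out to be independent of $t$.
\end{remark}

\section{Example of quantization}\label{Ex}

By the last remark, formula (\ref{prod}) reproduces the deformations of \cite[Sec.~4]{SS1}. We work out the simplest of them to all orders.

Let $\mathrm{char}\,k=0$ and $A=k[x^1,\dots,x^n]$. The coresolution $\cA$ consists of the exterior forms in $dp_1,\dots,dp_n$ with coefficients in $A[[p_1,\dots,p_n]]$. Its product and differential are
$$
f\bullet g=f\exp\Big(\frac{\overleftarrow{\partial}}{\partial x^i}\frac{\overrightarrow{\partial}}{\partial p_i}\Big)g\,,\qquad d=dp_i\frac{\partial}{\partial p_i}\,.
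$$
We take for $h$ the standard homotopy of the Poincar\'e lemma, so that $\sigma$ sets $p$ and $dp$ to zero. A constant skew-symmetric matrix $\pi^{ij}$ gives the central cocycle $\lambda=\frac12\pi^{ij}dp_j\wedge dp_i$. The form $h\lambda=\frac12\pi^{ij}p_j\,dp_i$ squares to zero. Hence $\omega=t\,h\lambda$, and for $f\in\cA^0[[t]]$ we have
$$
Df=dp_i\Big(\frac{\partial f}{\partial p_i}-\frac t2\pi^{ij}\frac{\partial f}{\partial x^j}\Big)\,.
$$
For $a\in A$, the element
$$
\hat a=\exp\Big(\frac t2\pi^{ij}p_i\frac{\partial}{\partial x^j}\Big)a
$$
satisfies $D\hat a=0$ and $\sigma\hat a=a$. By (\ref{key}), this means that $\hat a=U^{-1}a$. Formula (\ref{sym}) then yields the Moyal product
$$
a\ast b=(\hat a\bullet\hat b)\big|_{p=0}
=a\exp\Big(\frac t2\pi^{ij}\frac{\overleftarrow{\partial}}{\partial x^i}\frac{\overrightarrow{\partial}}{\partial x^j}\Big)b\,.
$$

\end{document}
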